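\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\en{\mathbb N}
\def\er{\mathbb R}
\def\qe{\mathbb Q}
\def\C{\mathcal C}
\def\R{\mathcal R}
\def\eps{\varepsilon}
\def\ov{\overline}
\def\Int{\operatorname{Int}}
\def\fV{f\!\upharpoonright_V}

\begin{document}
\title{Separable reduction theorems without elementary submodels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results which M.~C\'uth obtained by the method of elementary submodels. One lemma on unions of open sets shows that density, category, porosity, continuity, semicontinuity and Fr\'echet differentiability are separably determined. It also yields the nonseparable version of a theorem of Lindenstrauss and Preiss. The nonseparable version of Zaj\'{\i}\v{c}ek's theorem on generic differentiability is deduced directly from the definition of an Asplund space, using neither a separable reduction nor the separable case.
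\end{abstract}
\maketitle

\section{Introduction}

Separable reduction answers a question about a large space by passing to a well chosen separable subspace. J.~M.~Borwein and W.~B.~Moors in \cite{BM2} introduced rich families of subspaces for this purpose, and J.~Lindenstrauss, D.~Preiss and J.~Ti\v{s}er in \cite{LPT} applied them to differentiability. M.~C\'uth in \cite{C} worked with elementary submodels instead. He reduced a number of properties of sets and functions, and he singled out three results.

The first is that upper and lower porosity are separably determined (Theorem~\ref{tPorous} below). The second is that Zaj\'{\i}\v{c}ek's criterion for generic Fr\'echet differentiability \cite[Proposition 3.3]{Z2} is valid in every Asplund space (Theorem~\ref{tAsplund}). The third is that the differentiability theorem \cite[Theorem 4.8]{LP} is valid in $\C(K)$ for every scattered compact $K$ and in subspaces of $c_0(I)$ for every set $I$ (Theorem~\ref{tCK}). We prove all three under the original hypotheses, together with the reduction theorems for the other properties named in the abstract. Remark~\ref{rModels} recovers their formulation in terms of submodels.

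The simplification has the following sources.
\begin{itemize}
\item In \cite{C} the theorem on Asplund spaces rests on Zaj\'{\i}\v{c}ek's separable theorem, on the reductions of category and of differentiability, and on an increasing chain of submodels. We need none of these. We differentiate a sublinear function associated with $f$ and use the Baire theorem. This proof can be read independently of Sections 2--4.
\item The reductions come from Lemma~\ref{lWitness}, whose only hypothesis is that certain sets are open. It replaces both the logical apparatus and the approximation arguments which \cite{C} carries out for each property in turn.
\item A Cauchy criterion (Lemma~\ref{lCauchy}) shows at once that the set of points of differentiability is Borel and that it is separably determined. It replaces the two results which \cite{C} quotes from \cite{Z1}.
\end{itemize}
Apart from textbook facts we quote a single result, the separable theorem of Lindenstrauss and Preiss. As in \cite{C}, it enters only in the last proof, as the statement which is being extended.

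The closest relatives of Lemma~\ref{lWitness} are the reductions of suprema in \cite[Section 3.6]{LPT} and the scheme of M.~Fabian, A.~Ioffe and J.~P.~Revalski \cite[Theorem 2.1]{FIR}. They use the same closing-off construction; the scheme involves a set-valued mapping and a function subject to three continuity conditions. Describing differentiability without mentioning the derivative is an idea found in \cite{Z1} and \cite{LPT}. The proof of Theorem~\ref{tAsplund} adapts the slicing argument of Namioka, Phelps and Kenderov (see \cite{NP} and \cite[Section 2]{Ph}), and Lemma~\ref{lShrink} is a directional form of the minimality of the Clarke subdifferential studied in \cite{BM1}.

Section 2 contains the lemma on open sets. Sections 3 and 4 apply it to sets and to functions. The two differentiability theorems are proved in Section 5.

Let us fix the notation. Metric spaces are nonempty, normed spaces are real and compact spaces are Hausdorff. We write $\qe_+$ for the positive rationals and $S_X$ for the unit sphere of a normed space $X$. In a metric space $\langle X,\rho\rangle$, a \emph{ball} is a set $U(x,r)=\{y:\rho(x,y)<r\}$ with $r>0$, and $d(x,A)$ is the distance from $x$ to $A$, where $d(x,\emptyset)=\infty$. The interior relative to $V$ is $\Int_V$. If $f$ is defined on $G$, then $\fV$ is its restriction to $G\cap V$. The sets of points of continuity and of Fr\'echet differentiability of $f$ are $C(f)$ and $D(f)$.

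\section{Rich families}

In this section $X$ is a metric space.

\begin{defin}
A family $\R$ of nonempty closed separable subsets of $X$ is \emph{rich} if
\begin{itemize}
\item[(R1)] every separable subset of $X$ lies in some member of $\R$;
\item[(R2)] $\ov{\bigcup_n V_n}\in\R$ whenever $V_1\subset V_2\subset\cdots$ are members of $\R$.
\end{itemize}
\end{defin}

A countable intersection of rich families is rich \cite{BM2}. Indeed, (R2) is clear. For (R1), start above the given set and choose an increasing sequence which visits each of the families infinitely often. The closure of its union belongs to all of them.

\begin{convention}
A statement holds \emph{for almost every $V$} if it holds for all members $V$ of some rich family. Thus countably many such statements hold simultaneously for almost every $V$. The closed separable linear subspaces of a normed space form a rich family, so in a normed space we always take $V$ to be linear.
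\end{convention}

\begin{lemma}\label{lWitness}
Let $k\in\en$ and let an open set $O_w\subset X$ be given for every $w\in X^k$. Then for almost every $V$,
$$V\cap\bigcup_{w\in X^k}O_w=V\cap\bigcup_{w\in V^k}O_w.$$
\end{lemma}
\begin{proof}
For a nonempty set $S\subset X$ put
$$g_S(x)=\sup_{w\in S^k}\min\{1,d(x,X\setminus O_w)\},\qquad x\in X.$$
The function $g_S$ is $1$-Lipschitz, increases with $S$, and is positive exactly on $\bigcup_{w\in S^k}O_w$. So it suffices to show that the family $\R$ of nonempty closed separable sets $V$ with $g_V=g_X$ on $V$ is rich.

Suppose that $V_1\subset V_2\subset\cdots$ are nonempty and separable, and that $g_{V_{n+1}}=g_X$ on $V_n$ for every $n$. Then $V=\ov{\bigcup_nV_n}$ belongs to $\R$, because the continuous functions $g_V$ and $g_X$ agree on $\bigcup_nV_n$. This proves (R2).

It proves (R1) too, since such a sequence can start from any nonempty separable $V_1$. Given $V_n$, take a countable dense subset of it. At each point of this subset, countably many $w$ suffice to compute the supremum $g_X$. Obtain $V_{n+1}$ by adding to $V_n$ the coordinates of all these $w$. Then $g_{V_{n+1}}=g_X$ on a dense subset of $V_n$, hence on $V_n$.
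\end{proof}

\begin{remark}\label{rModels}
This remark is not used below. The reductions in \cite{C} are stated for $V=\ov{X\cap M}$, where $M$ is a countable set which contains the data and for which a suitable finite list of formulas is absolute. That form follows from ours by an argument of C\'uth and Kalenda \cite[Section 3]{CK}, which works in metric spaces as well. The existence of a rich family $\R$ with the required property is one formula in the data, so $M$ contains such an $\R$. By absoluteness, $\R\cap M$ is nonempty, is directed upwards and covers $X\cap M$, and each of its members has a dense sequence with all terms in $M$. As $\R\cap M$ is countable, (R2) gives $\ov{X\cap M}=\ov{\bigcup(\R\cap M)}\in\R$.
\end{remark}

\section{Properties of sets}

Let $X$ be a metric space. All results of this section follow from the preservation of distances.

\begin{prop}\label{pDist}
Let $A\subset X$. For almost every $V$ we have $d(x,A\cap V)=d(x,A)$ for all $x\in V$, and
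$$\ov{A\cap V}=\ov A\cap V,\qquad \Int_V(A\cap V)=(\Int A)\cap V,\qquad A\cap V=\emptyset\Leftrightarrow A=\emptyset.$$
\end{prop}
\begin{proof}
For each $q\in\qe_+$ apply Lemma~\ref{lWitness} with $O_w=U(w,q)$ for $w\in A$ and $O_w=\emptyset$ otherwise. It says that, for $x\in V$, $d(x,A)<q$ if and only if $d(x,A\cap V)<q$. So the distances agree. This gives the assertions on closure and on emptiness. For the interior, use the assertion on closure for $X\setminus A$.
\end{proof}

\begin{thm}\label{tCategory}
Let $A,S\subset X$ and let $G\subset X$ be open. For almost every $V$:
\begin{itemize}
\item[(i)] $A\cap S$ is dense (has empty interior) in $S$ if and only if the same is true of $A\cap S\cap V$ in $S\cap V$.
\item[(ii)] $A\cap G$ is nowhere dense in $G$ if and only if $A\cap G\cap V$ is nowhere dense in $G\cap V$.
\item[(iii)] If $A$ is meager in $X$, then $A\cap V$ is meager in $V$.
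\item[(iv)] If $X$ is complete and $A$ has the Baire property, then $A\cap G$ is meager (residual) in $G$ if and only if $A\cap G\cap V$ is meager (residual) in $G\cap V$.
\end{itemize}
\end{thm}
\begin{proof}
The variants in parentheses follow by passing to $X\setminus A$. A subset of an open set is nowhere dense, or meager, in that set exactly when it is so in the whole space. Replacing $A$ by $A\cap G$, we may therefore assume in (ii) and (iv) that $G=X$.

By Proposition~\ref{pDist}, for almost every $V$ the sets $S\setminus\ov{A\cap S}$ and $\Int\ov A$ have traces $(S\cap V)\setminus\ov{A\cap S\cap V}$ and $\Int_V\ov{A\cap V}$ on $V$, and each of the two sets is empty exactly when its trace is. This is (i) and (ii). Applying (ii) to countably many sets gives (iii), and hence one half of (iv).

For the other half, let $A$ be nonmeager with the Baire property. There is a nonempty open set $H$ such that $H\setminus A$ is meager. For almost every $V$, the set $H\cap V$ is nonempty and $(H\setminus A)\cap V$ is meager in $V$. Since $V$ is complete, $A\cap V$ is not meager in $V$.
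\end{proof}

\begin{defin}
For $A\subset X$, $x\in A$ and $R>0$, let $\gamma(x,R,A)$ be the supremum of those $r>0$ for which $U(x,R)\setminus A$ contains some ball $U(z,r)$, or $0$ if there are none. The set $A$ is \emph{upper (lower) porous at $x$} if the upper (lower) limit of $\gamma(x,R,A)/R$ as $R\to0^+$ is positive. It is \emph{upper (lower) porous} if this holds at all its points. Countable unions of such sets are called \emph{$\sigma$-upper ($\sigma$-lower) porous}.
\end{defin}

\begin{thm}\label{tPorous}
Let $A\subset X$, and read ``porous'' throughout either as ``upper porous'' or as ``lower porous''. For almost every $V$:
\begin{itemize}
\item[(i)] For all $x\in A\cap V$, $A$ is porous at $x$ in $X$ if and only if $A\cap V$ is porous at $x$ in $V$.
\item[(ii)] $A$ is porous in $X$ if and only if $A\cap V$ is porous in $V$.
\item[(iii)] If $A$ is $\sigma$-porous in $X$, then $A\cap V$ is $\sigma$-porous in $V$.
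\end{itemize}
\end{thm}
\begin{proof}
As in \cite[Section 4]{C}, we compare $\gamma$ with $h(x,R)=\sup\{d(u,A):u\in U(x,R)\}$. For $x\in A$,
$$\gamma(x,R,A)\le h(x,R)\le\gamma(x,2R,A).$$
Indeed, if $U(z,r)\subset U(x,R)\setminus A$, then $z\in U(x,R)$ and $d(z,A)\ge r$. If $u\in U(x,R)$ and $r=d(u,A)>0$, then $r<R$ and $U(u,r)\subset U(x,2R)\setminus A$. So in every metric space $h$ may replace $\gamma$ in the definition of porosity.

For $q\in\qe_+$ put $A_q=\{u:d(u,A)>q\}$. Then
$$h(x,R)>q\quad\Longleftrightarrow\quad d(x,A_q)<R.$$
Apply Proposition~\ref{pDist} to $A$ and to all $A_q$. The first application shows that $A_q\cap V$ is the set $(A\cap V)_q$ formed in the space $V$. The others then show that, for $x\in A\cap V$ and $R>0$, the number $h(x,R)$ is the same for $A$ in $X$ as for $A\cap V$ in $V$. This proves (i).

If the set of points of $A$ at which $A$ is not porous is nonempty, then almost every $V$ meets it. Hence (i) gives (ii). Applying (ii) to countably many sets gives (iii).
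\end{proof}

\section{Properties of functions}

We turn to pointwise properties of functions, beginning with continuity.

\begin{thm}\label{tCont}
Let $X$ and $\langle Y,\sigma\rangle$ be metric spaces, $G\subset X$ open, $f:G\to Y$ and $g:G\to[-\infty,\infty]$. For almost every $V$ we have $C(\fV)=C(f)\cap V$, and $g$ is lower (upper) semicontinuous at a point of $G\cap V$ if and only if $g\!\upharpoonright_V$ is.
\end{thm}
\begin{proof}
For $q\in\qe_+$ and $n\in\en$, put $O^{q,n}_{a,b}=U(a,\frac1n)\cap U(b,\frac1n)$ if $a,b\in G$ and $\sigma(f(a),f(b))>q$, and $O^{q,n}_{a,b}=\emptyset$ otherwise. Then
$$G\setminus C(f)=G\cap\bigcup_q\bigcap_n\bigcup_{a,b\in X}O^{q,n}_{a,b}.$$
The same formula with $a,b\in V$ describes the discontinuities of $\fV$ in $G\cap V$, so Lemma~\ref{lWitness} applies.

Next, $g$ fails to be lower semicontinuous at $x\in G$ exactly when $x\in\ov{\{g\le q\}}$ for some rational $q<g(x)$. Apply Proposition~\ref{pDist} to the sets $\{g\le q\}$. For upper semicontinuity use $-g$.
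\end{proof}

\begin{defin}
Let $X$ be a normed space, $Y$ a Banach space and $f:X\to Y$. For $m,n\in\en$ put $Q_n(a,h)=n\bigl(f(a+h/n)-f(a)\bigr)$ and
$$\Delta_{m,n}(x)=\sup\bigl\{\|Q_m(a,h)-Q_n(b,h)\|:\ a\in U(x,\tfrac1m),\ b\in U(x,\tfrac1n),\ \|h\|<1\bigr\}.$$
\end{defin}

\begin{lemma}\label{lCauchy}
The mapping $f$ is Fr\'echet differentiable at $x$ if and only if it is continuous at $x$ and $\Delta_{m,n}(x)\to0$ as $m,n\to\infty$.
\end{lemma}
\begin{proof}
Write $B=U(0,1)$. If $f'(x)$ exists, then $Q_n(a,h)-f'(x)h\to0$ uniformly in $a\in U(x,\frac1n)$ and $h\in B$. So the condition is necessary.

Suppose that it holds. Since $Y$ is complete, $L(h)=\lim_mQ_m(x,h)$ exists for $h\in B$, and
\begin{equation}\label{eQ}
\|Q_n(b,h)-L(h)\|\le\eps_n\qquad\text{for }b\in U(x,\tfrac1n),\ h\in B,
\end{equation}
where $\eps_n=\limsup_m\Delta_{m,n}(x)\to0$. As $f$ is bounded near $x$, $L$ is bounded on $B$. Passing to the limit in the identity
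$$Q_n(x,h+k)=Q_n(x+k/n,h)+Q_n(x,k),$$
we get $L(h+k)=L(h)+L(k)$ whenever $h,k,h+k\in B$. Therefore, for $h\in X$, the value $NL(h/N)$ is the same for all integers $N>\|h\|$, and it defines an additive extension of $L$ to $X$. Being bounded on $B$, this extension is continuous and linear.

For $0<\|u\|<\frac12$ choose $n$ with $\frac12\le n\|u\|<1$. By \eqref{eQ},
$$\|f(x+u)-f(x)-L(u)\|=\tfrac1n\|Q_n(x,nu)-L(nu)\|\le2\eps_n\|u\|.$$
Since $n\to\infty$ as $u\to0$, we have $f'(x)=L$.
\end{proof}

\begin{thm}\label{tDif}
Let $X$ be a normed space, $Y$ a Banach space, $G\subset X$ open and $f:G\to Y$ arbitrary. Then $D(f)$ is Borel, and $D(\fV)=D(f)\cap V$ for almost every $V$.
\end{thm}
\begin{proof}
Extending $f$ by zero, we may assume that $G=X$. Fix $m,n\in\en$ and $q\in\qe_+$. Put $O_{a,b,h}=U(a,\frac1m)\cap U(b,\frac1n)$ if $\|h\|<1$ and $\|Q_m(a,h)-Q_n(b,h)\|>q$, and $O_{a,b,h}=\emptyset$ otherwise. The union of these sets is $\{\Delta_{m,n}>q\}$. Hence each $\Delta_{m,n}$ is lower semicontinuous. Moreover, by Lemma~\ref{lWitness}, for almost every $V$ its values on $V$ are the same for $f$ as for $\fV$. Both assertions now follow from Lemma~\ref{lCauchy}, Theorem~\ref{tCont} and the fact that $C(f)$ is a $G_\delta$ set.
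\end{proof}

Combining these theorems with Theorems~\ref{tCategory} and~\ref{tPorous}, we obtain the following.

\begin{cor}
Let $E$ stand for $C$ in the setting of Theorem~\ref{tCont}, or for $D$ in the setting of Theorem~\ref{tDif}, and let $X$ be complete. For almost every $V$, the set $E(f)$ is dense (nowhere dense, meager, residual) in $G$ if and only if $E(\fV)$ is so in $G\cap V$, and it is upper (lower) porous in $X$ if and only if $E(\fV)$ is so in $V$.
\end{cor}

\section{Applications}

We begin with the theorem on Asplund spaces, for which no reduction is needed. A Banach space is \emph{Asplund} if every continuous convex real function on it is Fr\'echet differentiable on a residual set. The notation $X=X_1\oplus\dots\oplus X_n$ refers to nonzero closed subspaces with continuous projections $P_i:X\to X_i$.

\begin{defin}
Let $G$ be an open subset of a Banach space $X$, $f:G\to\er$ and $0\ne v\in X$.
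\begin{itemize}
\item[(i)] A real function $\varphi$ of a real variable is \emph{strictly differentiable} at $t_0$ if the quotient $(\varphi(t)-\varphi(s))/(t-s)$ has a finite limit as $s,t\to t_0$, $s\neq t$.
\item[(ii)] $f$ is \emph{essentially smooth on the line $a+\er v$} if $t\mapsto f(a+tv)$ is strictly differentiable almost everywhere in its domain.
\item[(iii)] $f$ is \emph{essentially smooth on a generic line parallel to $v$} if the lines $a+\er v$ for which (ii) fails form a meager subset of $X/\er v$.
\end{itemize}
\end{defin}

The quotient map is continuous and open, so (iii) implies that (ii) holds for all $a$ outside a meager subset of $X$.

Call a ball $U\subset G$ \emph{admissible} if $f$ is Lipschitz on $U$. For such a ball put
$$p_U(v)=\sup_{x\in U}\ \limsup_{t\to0^+}\frac{f(x+tv)-f(x)}t,\qquad v\in X.$$
Clearly $p_W\le p_U$ for every ball $W\subset U$.

\begin{lemma}\label{lSublinear}
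The function $p_U$ is sublinear and Lipschitz, and $f(y)-f(x)\le p_U(y-x)$ for all $x,y\in U$.
\end{lemma}
\begin{proof}
The Lipschitz function $t\mapsto f(x+t(y-x))$ has derivative at most $p_U(y-x)$ almost everywhere in $[0,1]$. Integration gives the inequality. Using it twice, we get
$$f(x+tv+tw)-f(x)\le p_U(tv)+p_U(tw)$$
for $x\in U$ and small $t>0$. As $p_U$ is positively homogeneous, it follows that $p_U$ is subadditive. Finally, $|p_U(v)|\le K\|v\|$, where $K$ is a Lipschitz constant of $f$ on $U$. So $p_U$ is $K$-Lipschitz.
\end{proof}

Smoothness on lines is used only in the next lemma. It says that if the slope of $f$ in the direction $v$ exceeds $c$ somewhere, then it is at least $c$ throughout some ball.

\begin{lemma}\label{lShrink}
Let $f$ be essentially smooth on a generic line parallel to $v$. If $U$ is admissible and $c<p_U(v)$, then $p_W(-v)\le-c$ for some ball $W\subset U$.
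\end{lemma}
\begin{proof}
Write $\varphi_a(t)=f(a+tv)-ct$. Since $c<p_U(v)$, there is $\tau>0$ for which the open set
$$H=\{a\in U:\ a+\tau v\in U,\ \varphi_a(\tau)>\varphi_a(0)\}$$
is nonempty. For all $a\in H$ outside a meager set, $\varphi_a$ is Lipschitz and almost everywhere strictly differentiable on $[0,\tau]$. It therefore has a positive strict derivative at some point of $(0,\tau)$, and so it is nondecreasing on some nonempty open interval $J\subset(0,\tau)$ with rational endpoints.

For each such $J$, the set $\{a\in H:\varphi_a\text{ is nondecreasing on }J\}$ is closed in $H$. By the Baire theorem, there is $J$ for which it contains a ball $B$. Fix $s\in J$ and put $W=B+sv$. Then $W\subset U$ by convexity. For $y=a+sv\in W$ and small $t>0$,
$$f(y-tv)-f(y)=\varphi_a(s-t)-\varphi_a(s)-ct\le-ct.$$
Hence $p_W(-v)\le -c$.
\end{proof}

\begin{thm}\label{tAsplund}
Let $f$ be a locally Lipschitz real function on an open subset $G$ of an Asplund space $X=X_1\oplus\dots\oplus X_n$. Suppose that for each $i$ there is a dense set $D_i\subset S_{X_i}$ such that $f$ is essentially smooth on a generic line parallel to $v$ whenever $v\in D_i$. Then $D(f)$ is residual in $G$.
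\end{thm}
\begin{proof}
Fix $\eps>0$, an index $i$ and an admissible ball $U$. We first find a ball $W\subset U$ such that
\begin{equation}\label{eThin}
p_W(h)+p_W(-h)\le4\eps\|h\|\qquad\text{for all }h\in X_i.
\end{equation}
The continuous convex function $p_U\circ P_i$ is Fr\'echet differentiable at some point $z$. So, with $u=P_iz$, there is $\delta>0$ such that
$$p_U(u+h)+p_U(u-h)-2p_U(u)\le\eps\delta\qquad\text{for }h\in X_i,\ \|h\|=\delta.$$
The positive multiples of elements of $D_i$ are dense in $X_i$, and $p_U$ is Lipschitz. Hence we may replace $u$ by such a multiple $v$ if we replace $\eps\delta$ by $2\eps\delta$. Lemma~\ref{lShrink} gives a ball $W\subset U$ with $p_W(-v)\le-p_U(v)+\eps\delta$. For $h\in X_i$ with $\|h\|=\delta$, subadditivity yields
\begin{align*}
p_W(h)+p_W(-h)&\le p_W(v+h)+p_W(v-h)+2p_W(-v)\\
&\le p_U(v+h)+p_U(v-h)-2p_U(v)+2\eps\delta\le4\eps\delta.
\end{align*}
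By homogeneity this is \eqref{eThin}.

Inequality \eqref{eThin} passes to smaller balls, so after shrinking $n$ times it holds for all $i$ at once. Subadditivity then gives $p_W(h)+p_W(-h)\le4\eps\sum_i\|P_i\|\,\|h\|$ for all $h\in X$. Consequently, for each $k\in\en$, the union $G_k$ of all admissible balls $W$ satisfying
$$p_W(h)+p_W(-h)\le\|h\|/k\qquad\text{for all }h\in X$$
is open and dense in $G$.

Let $x\in\bigcap_kG_k$. Given $k$, take such a ball $W$ containing $x$ and, by the Hahn--Banach theorem, $x_k^*\in X^*$ with $x_k^*\le p_W$. If $x+h\in W$, then by Lemma~\ref{lSublinear} both $f(x+h)-f(x)$ and $x_k^*(h)$ lie in $[-p_W(-h),p_W(h)]$. Thus
$$|f(x+h)-f(x)-x_k^*(h)|\le\|h\|/k\qquad\text{for all small }h.$$
It follows that $\|x_k^*-x_l^*\|\le\frac1k+\frac1l$ for all $k,l$, and that $\lim_kx_k^*$ is the Fr\'echet derivative of $f$ at $x$.
\end{proof}

The second application concerns $\Gamma$-null sets, which were introduced in \cite{LP}. Let $\lambda$ be the product Lebesgue measure on $T=[0,1]^\en$. For a Banach space $X$, let $\Gamma(X)$ consist of the continuous mappings $\gamma:T\to X$ whose partial derivatives $\partial_j\gamma$ all exist and are continuous. With the topology of uniform convergence of $\gamma$ and of each $\partial_j\gamma$, this is a Fr\'echet space, and we fix a complete metric on it. If $V$ is a closed subspace of $X$, then $\Gamma(V)$ is a closed subspace of $\Gamma(X)$. A Borel set $A\subset X$ is \emph{$\Gamma$-null} if
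$$N(A)=\{\gamma\in\Gamma(X):\lambda(\gamma^{-1}(A))=0\}$$
is residual in $\Gamma(X)$.

The next lemma and proposition are essentially known; see \cite[Chapter 5]{LPT} and \cite[Section 6]{C}. We include their proofs.

\begin{lemma}\label{lGamma}
Let $X$ be a Banach space.
\begin{itemize}
\item[(i)] If $S$ is dense in $X$, then the polynomials in finitely many variables $t_j$ with coefficients in $S$ are dense in $\Gamma(X)$.
\item[(ii)] If $A\subset X$ is Borel, then so is $N(A)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By the uniform continuity of $\gamma$ and of each $\partial_j\gamma$, the mappings $\gamma(t_1,\dots,t_k,0,0,\dots)$ tend to $\gamma$ in $\Gamma(X)$. The Bernstein polynomials of a $\C^1$ mapping on $[0,1]^k$ converge to it uniformly together with their first derivatives; the classical proof applies unchanged to mappings into $X$. It remains to approximate finitely many coefficients by elements of $S$.

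(ii) Consider the Borel sets $A$ for which $\gamma\mapsto\lambda(\gamma^{-1}(A))$ is a Borel function. This class is closed under complements and countable disjoint unions. It contains the open sets, since for them the function is lower semicontinuous by Fatou's lemma. By Dynkin's theorem it contains all Borel sets.
\end{proof}

\begin{prop}\label{pNull}
Let $A$ be a Borel subset of a Banach space $X$. For almost every $V$, the set $A$ is $\Gamma$-null in $X$ if and only if $A\cap V$ is $\Gamma$-null in $V$.
\end{prop}
\begin{proof}
By Lemma~\ref{lGamma}(ii) and Theorem~\ref{tCategory}(iv), there is a rich family $\R$ in $\Gamma(X)$ such that, for $Z\in\R$, the set $N(A)$ is residual in $\Gamma(X)$ if and only if $N(A)\cap Z$ is residual in $Z$. It suffices to show that the closed separable subspaces $V$ with $\Gamma(V)\in\R$ form a rich family.

By Lemma~\ref{lGamma}(i), $\Gamma(V)$ is separable whenever $V$ is, and
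\begin{equation}\label{eGamma}
\Gamma\Bigl(\ov{\textstyle\bigcup_nV_n}\Bigr)=\ov{\textstyle\bigcup_n\Gamma(V_n)}
\end{equation}
for closed subspaces $V_1\subset V_2\subset\cdots$. This gives (R2). For (R1), start from any closed separable subspace $V_1$. Given $V_n$, choose $Z_n\in\R$ containing $\Gamma(V_n)$, and let $V_{n+1}$ be the closed span of the ranges of countably many mappings dense in $Z_n$. These ranges are compact, so $V_{n+1}$ is separable, and $\Gamma(V_n)\subset Z_n\subset\Gamma(V_{n+1})$. The space in \eqref{eGamma} is then $\ov{\bigcup_nZ_n}\in\R$.
\end{proof}

Here is the separable result which is to be extended.

\begin{thm}[{\cite[Theorem 4.8]{LP}}]\label{tLP}
Let $X$ be $\C(K)$ with $K$ countable and compact, or a closed subspace of $c_0$. If $Y$ is a Banach space with the Radon--Nikod\'ym property and $f:X\to Y$ is Lipschitz, then $X\setminus D(f)$ is $\Gamma$-null.
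\end{thm}

A compact space is \emph{scattered} if each of its nonempty subsets has a relatively isolated point. The final deduction follows the one in \cite{C}.

\begin{thm}\label{tCK}
Let $X$ be $\C(K)$ with $K$ scattered and compact, or a closed subspace of $c_0(I)$ for an arbitrary set $I$. If $Y$ is a Banach space with the Radon--Nikod\'ym property and $f:X\to Y$ is Lipschitz, then $X\setminus D(f)$ is $\Gamma$-null.
\end{thm}
\begin{proof}
By Theorem~\ref{tDif} and Proposition~\ref{pNull}, for almost every $V$ the Borel set $X\setminus D(f)$ is $\Gamma$-null if and only if $V\setminus D(\fV)$ is $\Gamma$-null in $V$. So it suffices to check that almost every $V$ is linearly isometric to one of the spaces in Theorem~\ref{tLP}.

A separable subspace of $c_0(I)$ is supported on a countable subset of $I$, so it embeds isometrically into $c_0$.

In $\C(K)$, the closed separable subalgebras containing the constants form a rich family. Let $V$ be one of them, with a dense sequence $(g_n)$. Put $q=(g_n):K\to\er^\en$ and $L=q(K)$. By the Stone--Weierstrass theorem, $\varphi\mapsto\varphi\circ q$ is an isometry of $\C(L)$ onto $V$. The metrizable compact space $L$ is countable, by the following classical argument. Otherwise $L$ contains a nonempty perfect set $P$. By compactness and Zorn's lemma there is a minimal closed set $F\subset K$ with $q(F)=P$. Let $x$ be isolated in $F$. Then $q(F\setminus\{x\})$ is compact and contains the dense subset $P\setminus\{q(x)\}$ of $P$. So it equals $P$, contrary to minimality.
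\end{proof}

\end{document}
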